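\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\ii{\mathrm i}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Pick{\mathcal P}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\rank{rank}

\begin{document}
\title[The boundary Carath\'eodory-Fej\'er criterion]{A short proof of the boundary Carath\'eodory-Fej\'er criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler, Lykova and Young determined which finite sequences of complex numbers are the initial Laurent coefficients of a Pick function at a real point, and when the function is unique. We give a short, self-contained proof of their theorem. Necessity and uniqueness come from the minimum principle on a half-disc, and sufficiency from a formula for a rational solution. The proof needs no reduction algorithm, integral representation or auxiliary interpolation problem.
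\end{abstract}

\keywords{Pick class, boundary interpolation, Hankel matrix, minimum principle, linear recurrence.}
\maketitle

\section{Introduction}\label{intro}

The \emph{Pick class} $\Pick$ consists of the analytic functions with non-negative imaginary part on the half-plane $\Pi=\{z:\im z>0\}$. How can the expansion of such a function about a boundary point begin? The question goes back to R. Nevanlinna \cite{Nev}. We consider it in the form posed by J. Agler, Z. A. Lykova and N. J. Young \cite{ALY}.

\medskip
\noindent{\bf Problem $\partial CF\Pick$.}\quad
\emph{For given $x\in\R$ and $a=(a_{-1},a_0,\dots,a_n)\in\C^{n+2}$, find $f\in\Pick$ that extends meromorphically to a disc about $x$ and whose $k$th Laurent coefficient at $x$ is $a_k$ for $-1\le k\le n$.}
\medskip

The answer involves the Hankel matrices
\[
H_m(a)=[a_{i+j-1}]_{i,j=1}^m\qquad(2m-1\le n)
\]
and the least index $\rho(a)\ge0$ at which $a$ has a non-real term; if there is none then $\rho(a)=\infty$. We write $H\ge0$ when $H$ is positive semi-definite and $H>0$ when it is positive definite. The empty matrix $H_0(a)$ counts as positive definite. Following \cite{ALY}, we call $H$ \emph{SE-minimally positive} (SE stands for southeast) if $H\ge0$ but there is no $\varepsilon>0$ for which $H-\diag\{0,\dots,0,\varepsilon\}\ge0$.

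Our purpose is to give a simple proof of the following result, which is \cite[Theorem 1.2]{ALY}.

\begin{theorem}[Agler, Lykova and Young]\label{main}
Suppose that $n\ge1$, $a_{-1}\le0$ and $\im a_0\ge0$.
\begin{enumerate}
\item[\rm(1)] When $\rho(a)$ is an odd integer, Problem $\partial CF\Pick$ has no solution.
\item[\rm(2)] When $\rho(a)=2m$ for an integer $m\ge0$, a solution exists if and only if $H_m(a)>0$ and $\im a_{2m}>0$.
\item[\rm(3)] When $\rho(a)=\infty$ and $n=2m-1$, a solution exists if and only if either $H_m(a)>0$ or $H_m(a)$ is SE-minimally positive.
\item[\rm(4)] When $\rho(a)=\infty$ and $n=2m$, a solution exists if and only if either $H_m(a)>0$, or $H_m(a)$ is SE-minimally positive and
\begin{equation}\label{last}
a_{2m}=\begin{bmatrix}a_m&\cdots&a_{m+r-1}\end{bmatrix}H_r(a)^{-1}
\begin{bmatrix}a_{m+1}\\ \vdots\\ a_{m+r}\end{bmatrix},
\end{equation}
where $r=\rank H_m(a)$.
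\end{enumerate}
In each of {\rm(3)} and {\rm(4)} there is exactly one solution if and only if the second alternative holds.
\end{theorem}

The invertibility of $H_r(a)$ in \eqref{last} will be proved along the way. For $r=0$ the right-hand side is $0$.

Boundary problems of this kind have been treated by matrix inequalities \cite{Kov}, realization theory \cite{BGR} and de Branges-Rovnyak spaces \cite{BD,Geo}. V. Bolotnikov \cite{Bol} solved the corresponding problem for the disc. For real data the problem is closely tied to the truncated Hamburger moment problem \cite{Akh,CF,DHS}. The proof in \cite{ALY} is elementary but long. It strips off two coefficients at a time by the reduction of Julia and Nevanlinna, a method also used in \cite{ALY2,Katz}.

The proof below treats all the coefficients at once and rests on two observations. Take $x=0$. First, if $f\in\Pick$ has enough real Taylor coefficients and $q$ is a real polynomial, then the terms of positive degree in $q(1/z)^2f(z)$ sum to a Pick function. Its derivative at $0$ is the Hankel form evaluated at $q$. So the form is non-negative, and if it vanishes at some $q\ne0$ then $f$ is determined. Secondly, if the data are continued by a linear recurrence, then the imaginary part of their generating function is visibly non-negative. In case (2) it is large enough to absorb a correction that supplies the coefficients beyond $a_{2m}$.

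Sections \ref{squares} and \ref{hankel} develop the first observation and Section \ref{recur} the second. Section \ref{criterion} assembles the proof of Theorem \ref{main}. Section \ref{conclusion} gives the antecedents of each step and compares the argument with earlier ones.

The imaginary unit is written $\ii$, and $e_1,\dots,e_m$ is the standard basis of $\C^m$. A polynomial or rational function is \emph{real} if it can be written with real coefficients.

\section{Multiplication by squares in the Pick class}\label{squares}

We begin with a familiar local property of Pick functions.

\begin{lemma}\label{local}
Let $f\in\Pick$ be meromorphic at $0$, with leading Laurent term $\gamma z^k$, $\gamma\ne0$. Then $|k|\le1$, and if $k=1$ then $\gamma>0$.
\end{lemma}

\begin{proof}
For $0<\theta<\pi$,
\[
\im(\gamma e^{\ii k\theta})=\lim_{t\to0+}t^{-k}\im f(te^{\ii\theta})\ge0.
\]
An arc of angle $|k|\pi$ about $0$ can lie in the closed upper half-plane only if $|k|\le1$, and for $k=1$ it must start on the positive real axis.
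\end{proof}

The next lemma is the only global fact about $\Pick$ that we need.

\begin{lemma}\label{square}
Let $f\in\Pick$ be meromorphic at $0$, let $q,s$ be real polynomials and let
\[
g(z)=q(1/z)^2f(z)-s(1/z).
\]
If $g$ is analytic at $0$ and $\im g(0)\ge0$, then $g\in\Pick$.
\end{lemma}

\begin{proof}
The function $F(w)=f(1/w)$ is analytic, with $\im F\ge0$, in the lower half-plane. It is also analytic for $|w|>t_0$, for some $t_0$. Fix $w_0$ with $\im w_0<0$ and take $t>\max\{t_0,|w_0|\}$. The boundary of the half-disc $D=\{w:|w|\le t,\ \im w\le0\}$ consists of $[-t,t]$ and a closed semicircle $\Gamma_t$. For $\varepsilon>0$ the function
\[
u_\varepsilon(w)=\im\big(q(w)^2F(w-\ii\varepsilon)-s(w)\big)
\]
is harmonic in a neighbourhood of $D$. On $[-t,t]$ it equals $q(w)^2\im F(w-\ii\varepsilon)$, which is non-negative. By the minimum principle,
\[
u_\varepsilon(w_0)\ge\min\big\{0,\ \min_{\Gamma_t}u_\varepsilon\big\}.
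\]
Since $F$ is analytic near the compact set $\Gamma_t\cup\{w_0\}$, we have $u_\varepsilon(w)\to\im g(1/w)$ uniformly on this set as $\varepsilon\to0$. Hence
\[
\im g(1/w_0)\ge\min\big\{0,\ \min_{w\in\Gamma_t}\im g(1/w)\big\}.
\]
As $t\to\infty$ the right-hand side tends to $\min\{0,\im g(0)\}=0$.
\end{proof}

\section{The Hankel matrices of a Pick function}\label{hankel}

We first express SE-minimal positivity in terms of the kernel.

\begin{lemma}\label{se}
A real $m\times m$ matrix $H\ge0$ is SE-minimally positive if and only if $Hc=0$ for some $c\in\R^m$ with $c_m\ne0$.
\end{lemma}

\begin{proof}
For such a vector, $c^T(H-\varepsilon e_me_m^T)c=-\varepsilon c_m^2<0$ whenever $\varepsilon>0$. If there is no such vector then $e_m\perp\ker H$, so $e_m=Hv$ for some $v\in\R^m$. By the Cauchy-Schwarz inequality,
\[
c_m^2=(v^THc)^2\le(v^THv)(c^THc)\qquad(c\in\R^m),
\]
and so $H-\varepsilon e_me_m^T\ge0$ for small $\varepsilon>0$.
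\end{proof}

\begin{proposition}\label{necessary}
Let $f\in\Pick$ be analytic at $0$, with Taylor series $\sum b_kz^k$, and suppose that $b_0,\dots,b_{2m-1}$ are real, where $m\ge1$. Then $H_m(b)\ge0$. If $H_m(b)$ is singular, of rank $r$, then
\begin{enumerate}
\item[\rm(1)] $f$ is a real rational function, determined by $b_0,\dots,b_{2m-1}$;
\item[\rm(2)] $H_m(b)$ is SE-minimally positive;
\item[\rm(3)] $H_r(b)$ is invertible and \eqref{last} holds with $b$ in place of $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H_m=H_m(b)$, and identify $c\in\R^m$ with the polynomial $q(w)=\sum_{j=1}^mc_jw^{j-1}$. The coefficient of $z^k$ in $q(1/z)^2f(z)$ is $\sum_{i,j}c_ic_jb_{i+j-2+k}$, where terms with negative index are zero. Therefore
\begin{equation}\label{split}
q(1/z)^2f(z)=s(1/z)+g(z),\qquad g(z)=(c^TH_mc)\,z+O(z^2),
\end{equation}
where $s$ is a real polynomial that depends only on $c$ and $b_0,\dots,b_{2m-2}$. By Lemma \ref{square}, $g\in\Pick$. By Lemma \ref{local}, either $c^TH_mc>0$ or $g$ vanishes identically. Thus $H_m\ge0$, and
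\begin{equation}\label{kernel}
H_mc=0\quad\Longleftrightarrow\quad q(1/z)^2f(z)\text{ is a polynomial in }1/z.
\end{equation}

Suppose that $H_m$ is singular. For a non-zero real $c\in\ker H_m$, equation \eqref{split} gives $f(z)=s(1/z)/q(1/z)^2$. This proves (1).

In particular all the $b_k$ are real, so \eqref{kernel} holds for the matrices $H_M$ of every size $M$. The condition on the right of \eqref{kernel} does not involve the size, and it persists when $q$ is multiplied by $w$. Choose a non-zero real $q$ of least degree $d$ that satisfies it. Then $d<m$, and $H_d$ is invertible by minimality. For $d<k\le M$ the polynomial $w^{k-1-d}q(w)$ has degree $k-1$ and lies in $\ker H_M$, so the $k$th column of $H_M$ is a linear combination of the preceding ones. Hence the first $d$ columns of $H_M$ span all the others.

On taking $M=m$ we find that $r=d$, and the case $k=M=m$ gives (2) by Lemma \ref{se}. Finally, write the last column of $H_{m+1}$ as a combination of the first $r$ columns, with coefficient vector $\lambda$. The first $r$ rows and the $m$th row of this relation read
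\[
\begin{bmatrix}a'_{1}&\cdots&a'_{r}\end{bmatrix}^T=H_r\lambda,\qquad
b_{2m}=\begin{bmatrix}b_m&\cdots&b_{m+r-1}\end{bmatrix}\lambda,
\]
where $a'_j=b_{m+j}$. Elimination of $\lambda$ gives (3).
\end{proof}

\section{Pick functions from linear recurrences}\label{recur}

In this section we construct solutions. Note that a rational function belongs to $\Pick$ as soon as its imaginary part is non-negative at all but finitely many points of $\Pi$. Indeed, near a pole in $\Pi$ it would take every value of large modulus.

\begin{lemma}\label{generating}
Let $m\ge0$, let $c\in\C^m$ and let the sequence $b=(b_k)_{k\ge0}$ satisfy
\begin{equation}\label{rec}
b_{k+m}=\sum_{j=1}^mc_jb_{k+j-1}\qquad(k\ge1).
\end{equation}
Suppose that $b_k$ is real for $k<2m$, that $H_m(b)\ge0$ and that $\beta=\im b_{2m}\ge0$. Then $\sum b_kz^k$ is the Taylor series of a rational function $R\in\Pick$. Moreover there is a rational function $\eta(z)=z^m+O(z^{m+1})$ such that
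\begin{equation}\label{margin}
\im R(z)\ge\beta\,|\eta(z)|^2
\end{equation}
for all but finitely many $z\in\Pi$.
\end{lemma}

\begin{proof}
If $m=0$ then $R$ is the constant $b_0$, and we take $\eta=1$. Otherwise let $H=H_m(b)$ and let $C$ be the companion matrix with columns $e_2,\dots,e_m,c$. The recurrence says that
\[
\begin{bmatrix}b_k&\cdots&b_{k+m-1}\end{bmatrix}C=\begin{bmatrix}b_{k+1}&\cdots&b_{k+m}\end{bmatrix}\qquad(k\ge1).
\]
It follows that $b_k=e_1^THC^{k-1}e_1$ for $k\ge1$, and that $HC=[b_{i+j}]_{i,j=1}^m$. Thus $HC$ is the sum of a real symmetric matrix and $\ii\beta e_me_m^T$. Put
\[
y(z)=z(I-zC)^{-1}e_1,\qquad R=b_0+e_1^THy,\qquad\eta=e_m^Ty.
\]
Near $0$ we have $y(z)=\sum_{k\ge1}z^kC^{k-1}e_1$, and $C^{k-1}e_1=e_k$ for $k\le m$. So $R$ and $\eta$ have the stated expansions.

Let $z\in\Pi$ be such that $I-zC$ is invertible. Multiply the identity $e_1=z^{-1}y-Cy$ on the left by $y^*H$ to obtain
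\[
\overline{R(z)}-b_0=z^{-1}y^*Hy-y^*HCy.
\]
The imaginary part of this equation is
\begin{equation}\label{imR}
\im R(z)=\frac{\im z}{|z|^2}\,y^*Hy+\beta\,|\eta(z)|^2.
\end{equation}
Since $H\ge0$ this gives \eqref{margin}, and hence $R\in\Pick$.
\end{proof}

We apply the lemma first to singular and then to invertible Hankel matrices.

\begin{proposition}\label{singular}
Let $m\ge1$, let $a_0,\dots,a_{2m-1}$ be real and let $H_m(a)$ be SE-minimally positive. Then $a_0,\dots,a_{2m-1}$ are the initial Taylor coefficients at $0$ of a rational function in $\Pick$.
\end{proposition}

\begin{proof}
By Lemma \ref{se} the last column of $H_m(a)$ is a real linear combination of the others:
\[
a_{k+m-1}=\sum_{j=1}^{m-1}c_ja_{k+j-1}\qquad(1\le k\le m).
\]
Continue the sequence by this recurrence. Since $H_{m-1}(a)\ge0$, Lemma \ref{generating} applies, with $m-1$ in place of $m$ and $\beta=0$.
\end{proof}

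\begin{proposition}\label{definite}
Let $0\le2m\le n$, let $a_0,\dots,a_n\in\C$ with $a_k$ real for $k<2m$, and let $H_m(a)>0$. Suppose that $\beta=\im a_{2m}\ge0$, and that $\beta>0$ if $n>2m$. Then $a_0,\dots,a_n$ are the initial Taylor coefficients at $0$ of a rational function in $\Pick$.
\end{proposition}

\begin{proof}
Solve $H_m(a)c=[a_{m+1}\ \cdots\ a_{2m}]^T$ for $c$. Then $a_0,\dots,a_{2m}$ satisfy \eqref{rec} for $1\le k\le m$, so they begin a sequence $b$ that satisfies it for all $k\ge1$. Let $R$ and $\eta$ be given by Lemma \ref{generating}. If $n=2m$ then $R$ is the required function.

Let $n>2m$ and put
\[
T(z)=\sum_{k=0}^na_kz^k,\qquad h=\frac{T-R}{\eta^2}.
\]
Since $T-R=O(z^{2m+1})$, the rational function $h$ vanishes at $0$. As $\beta>0$, there is $\varepsilon>0$ such that $|h(z)|\le\beta$ for $|z|\le n\varepsilon$. Define
\[
\omega(z)=\frac{z}{z+\ii\varepsilon},\qquad\varphi(z)=z\big(1-\omega(z)^n\big).
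\]
Then $\varphi(z)=z+O(z^{n+1})$ at $0$. On $\Pi$ we have $|\omega|<1$, and therefore
\[
|\varphi|\le n|z|\,|1-\omega|=n\varepsilon|\omega|<n\varepsilon.
\]
Now let
\[
f=R+\eta^2\cdot(h\circ\varphi).
\]
By \eqref{margin}, $\im f\ge\beta|\eta|^2-\beta|\eta|^2=0$ at all but finitely many points of $\Pi$, so the rational function $f$ belongs to $\Pick$. At $0$,
\[
f-T=\eta^2\cdot(h\circ\varphi-h)=O(z^{n+1}).\qedhere
\]
\end{proof}

\section{Proof of the solvability criterion}\label{criterion}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation, $x=0$. By Lemma \ref{local} a solution $f$ has at most a simple pole at $0$. So $f-a_{-1}/z$ is analytic at $0$, with value $a_0$, and it belongs to $\Pick$ by Lemma \ref{square} with $q=1$. Conversely, addition of $a_{-1}/z$ preserves $\Pick$, because $a_{-1}\le0$. Thus replacing $a_{-1}$ by $0$ does not change the number of solutions. We may assume that $a_{-1}=0$, and then all solutions are analytic at $0$.

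\smallskip
\emph{Statements {\rm(1)} and {\rm(2)}.} Let $\rho=\rho(a)$ be finite and let $f$ be a solution. By continuity, for small real $t$ of either sign,
\[
0\le\im f(t)=(\im a_\rho)\,t^\rho+O(t^{\rho+1}).
\]
Hence $\rho$ is even, say $\rho=2m$, and $\im a_{2m}>0$. If $m\ge1$ then $H_m(a)\ge0$ by Proposition \ref{necessary}. It cannot be singular, since $f$ would then be a real rational function. So $H_m(a)>0$. The converse is Proposition \ref{definite}.

\smallskip
\emph{Statements {\rm(3)} and {\rm(4)}.} Let the data be real, with $n=2m-1$ or $n=2m$.

Suppose first that $H_m(a)>0$; by Lemma \ref{se} it is then not SE-minimally positive. Extend the data by setting $a_{2m}=0$ (if $n$ is odd), $a_{2m+1}=t\in\R$ and $a_{2m+2}=0$. Since
\[
\det H_{m+1}(a)=t\det H_m(a)+\text{constant},
\]
we have $H_{m+1}(a)>0$ for all large $t$. Proposition \ref{definite} gives a solution of the extended problem for each such $t$. So the original problem has infinitely many solutions.

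Suppose next that $H_m(a)$ is not positive definite. If there is a solution, then Proposition \ref{necessary} shows that it is unique, that $H_m(a)$ is SE-minimally positive, and that \eqref{last} holds when $n=2m$.

Conversely, let $H_m(a)$ be SE-minimally positive, so that its rank $r$ is less than $m$. Proposition \ref{singular} gives $f=\sum b_kz^k\in\Pick$ with $b_k=a_k$ for $k\le2m-1$. This solves the problem when $n=2m-1$. The right-hand side of \eqref{last} involves only $a_1,\dots,a_{2m-1}$. By Proposition \ref{necessary}(3) it is well defined and equal to $b_{2m}$. So $f$ also solves the problem when $n=2m$ and \eqref{last} holds.
\end{proof}

\section{Conclusion}\label{conclusion}

The ingredients of the proof have classical antecedents. What we offer as new is their combination into a direct proof, and in particular the use of the inequality \eqref{margin} to handle all non-real data in one step.

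For $q=1$, Lemma \ref{square} is the removal of a real pole, a form of Julia's lemma \cite{Jul}, \cite[Theorem 3.4]{AY}. For $q$ a power of $w$, the function $g$ is the normalized remainder familiar from moment theory; see \cite[Section 2.2]{DHS}. In general the lemma corresponds to multiplying the Nevanlinna measure of $f$ by a square, so \eqref{split} is the usual proof that moment matrices are positive, carried out without the measure. Boundary rigidity was derived from the sign of a harmonic function by D. Burns and S. Krantz \cite{BK} and by D. Chelst \cite{Che}. Proposition \ref{necessary}(1) is a statement of that type.

The continuation of a positive Hankel matrix by a recurrence is the method of R. Curto and L. Fialkow \cite{CF} for truncated moment problems. The function $R$ is a Pad\'e approximant, and \eqref{imR} is an instance of the standard calculation of the imaginary part of a resolvent. The factor $1-\omega^n$ in Proposition \ref{definite} is a half-plane relative of the cut-off function in \cite[Lemma 4.3]{ALY}. Using it inside a composition reduces the required estimates to one line.

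The proof in \cite{ALY} requires the invariance of $\Pick$ under reduction and augmentation, and an identity that matches reduction with Schur complementation. It goes on to solve a relaxed problem in which the last condition is an inequality, invokes Kronecker's theorem, and treats $\im a_0>0$ by a separate construction on the disc. Existence, necessity and uniqueness each take an induction on the number of conditions. None of this is needed above.

There are two other natural routes. Bolotnikov's criterion \cite{Bol} covers the disc analogue of all four cases, but its proof draws on the higher order Carath\'eodory-Julia theorem and on a linear fractional description of the solutions of a subproblem. For real data one can instead combine Nevanlinna's integral representation, the Hamburger-Nevanlinna theorem \cite[Theorem 3.2.1]{Akh} and the solution of the truncated moment problem \cite{CF}, as described in \cite[Section 1]{DHS}. That argument is short only if those three theorems are taken as given, and it leaves statement (2) to be proved.

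The longer methods do yield results beyond Theorem \ref{main}, which we have not addressed. Reduction gives a parametrization of all solutions \cite[Section 8]{ALY}, \cite{Katz}, and the papers \cite{ALY2,Bol} admit solutions whose expansions hold only nontangentially.

\begin{thebibliography}{99}

\bibitem{ALY} {\sc J. Agler, Z. A. Lykova and N. J. Young}. The boundary Carath\'eodory-Fej\'er interpolation problem. \emph{J. Math. Anal. Appl.} \textbf{382} (2011) 645--662; arXiv:1011.1399.

\bibitem{ALY2} {\sc J. Agler, Z. A. Lykova and N. J. Young}. Pseudo-Taylor expansions and the Carath\'eodory-Fej\'er problem. arXiv:1101.1251 (2011).

\bibitem{AY} {\sc J. Agler and N. J. Young}. Boundary Nevanlinna-Pick interpolation via reduction and augmentation. \emph{Math. Z.} \textbf{268} (2011) 791--817.

\bibitem{Akh} {\sc N. I. Akhiezer}. \emph{The Classical Moment Problem and Some Related Questions in Analysis} (Hafner, New York, 1965).

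\bibitem{BGR} {\sc J. A. Ball, I. Gohberg and L. Rodman}. \emph{Interpolation of Rational Matrix Functions} (Birkh\"auser, Basel, 1990).

\bibitem{Bol} {\sc V. Bolotnikov}. The boundary analog of the Carath\'eodory-Schur interpolation problem. arXiv:1008.3364 (2010).

\bibitem{BD} {\sc V. Bolotnikov and H. Dym}. On boundary interpolation for matrix valued Schur functions. \emph{Mem. Amer. Math. Soc.} \textbf{181} (2006), no. 856.

\bibitem{BK} {\sc D. M. Burns and S. G. Krantz}. Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary. \emph{J. Amer. Math. Soc.} \textbf{7} (1994) 661--676.

\bibitem{Che} {\sc D. Chelst}. A generalized Schwarz lemma at the boundary. \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001) 3275--3278.

\bibitem{CF} {\sc R. E. Curto and L. A. Fialkow}. Recursiveness, positivity, and truncated moment problems. \emph{Houston J. Math.} \textbf{17} (1991) 603--635.

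\bibitem{DHS} {\sc V. Derkach, S. Hassi and H. de Snoo}. Truncated moment problems in the class of generalized Nevanlinna functions. arXiv:1101.0162 (2011).

\bibitem{Geo} {\sc D. R. Georgijevi\'c}. Solvability condition for a boundary value interpolation problem of Loewner type. \emph{J. Analyse Math.} \textbf{74} (1998) 213--234.

\bibitem{Jul} {\sc G. Julia}. Extension nouvelle d'un lemme de Schwarz. \emph{Acta Math.} \textbf{42} (1920) 349--355.

\bibitem{Katz} {\sc M. Katz}. Essentially normal composition operators on $H^2$. arXiv:1503.06165 (2015).

\bibitem{Kov} {\sc I. V. Kovalishina}. A multiple boundary value interpolation problem for contracting matrix functions in the unit disk. \emph{J. Soviet Math.} \textbf{52} (1990) 3467--3481.

\bibitem{Nev} {\sc R. Nevanlinna}. Asymptotische Entwicklungen beschr\"ankter Funktionen und das Stieltjessche Momentenproblem. \emph{Ann. Acad. Sci. Fenn. Ser. A} \textbf{18} (1922), no. 5.

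\end{thebibliography}
\end{document}
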